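\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\rti}{\tilde{r}}
\numberwithin{equation}{section}

\begin{document}

\title{Smooth rotating vortices for the 2D Euler equations\\ from a convolution equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Castro, C\'ordoba and G\'omez-Serrano on smooth, compactly supported, uniformly rotating vorticities near the circular patch. We prove it in a stronger form, with a branch of solutions for each small thickness of the transition layer.
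\end{abstract}

\tableofcontents

\section{Introduction}

The vorticity of an ideal incompressible fluid in the plane $\RR^2=\mathbb{C}$ obeys
\begin{align}\label{euler}
\pa_t\omega+\nabla^\perp\psi\cdot\nabla\omega=0,\qquad
\psi(x,t)=\frac1{2\pi}\int_{\RR^2}\log|x-x'|\,\omega(x',t)\,dx',
\end{align}
where $(x_1,x_2)^\perp=(-x_2,x_1)$. Our goal is an elementary construction of smooth $m$-fold symmetric solutions which rotate rigidly, and which pass from the value $1$ to the value $0$ across a thin layer near the unit circle.

The discontinuous counterparts of these solutions are the rotating patches, or V-states. They were computed by Deem and Zabusky \cite{DZ}, and obtained by bifurcation from the disk by Burbea \cite{Burbea} and by Hmidi, Mateu and Verdera \cite{HMV}. The smooth problem was treated by Castro, C\'ordoba and G\'omez-Serrano \cite{CCG}, who apply the Crandall--Rabinowitz theorem \cite{CR} to an equation for the level sets of the vorticity. In that equation the unknown sits inside a singular kernel which degenerates as the layer collapses, and most of their paper consists of estimates on the derivatives of this kernel. Castro and Lear \cite{CL} use level sets near the Taylor--Couette flow, with the angular velocity as bifurcation parameter.

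The work closest to ours in method is that of Radu and Stevenson \cite{RS}. They take the vorticity to be a steep function of the relative stream function near the boundary of a nondegenerate V-state. Analysis on thin domains and a Newton scheme then yield $C^\infty$ solutions, and a separate argument shows that Burbea's patches near the disk are nondegenerate. Other rotating solutions were found by Garc\'ia, Hmidi and Soler \cite{GHS} and Garc\'ia, Hmidi and Mateu \cite{GHM} (nonconstant vorticities with a jump), and by Enciso, Fern\'andez and Ruiz \cite{EFR} (compactly supported velocities).

We also solve for the stream function, and we recover the level sets only at the end. Two observations make the proof short:
\begin{itemize}
\item In stretched logarithmic polar coordinates the problem reads $u=k*N(y,u)$. The kernel $k$ does not involve the unknown, and it depends continuously in $L^1_{\rm loc}$ on the thickness, down to thickness zero. Hence the implicit function theorem applies in the space of continuous functions.
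\item Convolutions commute with translations. Hence a second application of the same theorem gives all the regularity, uniformly in the thickness. No derivative of $k$ is ever estimated.
\end{itemize}
Several ingredients are borrowed. Reading the nonlinearity off the unperturbed flow is a standard device, used for instance in \cite{LL,GHS,GHM}. The division by the amplitude in Step 2 comes from \cite{CR}. Step 4 is the parameter trick of Angenent \cite{Angenent}, with translations as in \cite{EPS}. We use no result of \cite{CCG}.

One point about the statement deserves attention. Theorem 2.1 of \cite{CCG} prescribes the angular velocity as a nonconstant affine function of a parameter $a$, where $a^2$ measures the thickness. That theorem is contained in ours. However, we show that under this prescription the bifurcating branch has to stay in $\{a=0\}$, whereas a smooth vorticity requires $a\ne0$. For this reason we let the equation determine the angular velocity, and we construct solutions for every small $a$.

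Section \ref{equations} introduces the level set equation and states the results, and Section \ref{checking} proves the main theorem. Appendix \ref{integrals} contains two elementary computations. Appendix \ref{affine} justifies the claim about the affine law, and plays no role in the existence proof.

Our tool is the implicit function theorem with parameters, in the following form (see \cite[\S15]{Deimling}; the continuity of the derivatives follows by induction from $\pa_hW=-(\pa_w\Phi)^{-1}\pa_h\Phi$).

\begin{theorem}[Implicit function theorem]\label{ift}
Let $B$ be a Banach space and $n\geq1$. Let $\Phi(w,h,p)\in B$ be defined near a point $(w_0,h_0,p_0)\in B\times\RR^2\times\RR^2$, and assume that:
\begin{enumerate}
\item $\Phi$ and its derivatives in $(w,h)$ up to order $n$ exist and are continuous in $(w,h,p)$.
\item At $(w_0,h_0,p_0)$, $\Phi$ vanishes and $\pa_w\Phi$ is invertible.
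\end{enumerate}
Then the zeros of $\Phi$ near this point form the graph of a map $w=W(h,p)$ defined near $(h_0,p_0)$. The map $W$ and its derivatives in $h$ up to order $n$ are continuous in $(h,p)$.
\end{theorem}

\section{The equations}\label{equations}

Let $\omega_0\in C^1_c(\RR^2)$ have stream function $\psi_0$. Then $\omega_0(e^{-i\la t}x)$ solves \eqref{euler} if and only if
\begin{align}\label{steady}
\nabla^\perp\Psi\cdot\nabla\omega_0=0,\qquad \Psi=\psi_0-\frac\la2|x|^2.
\end{align}
We call $\Psi$ the relative stream function. Throughout the paper we fix integers $m,n\geq2$ and a profile
\begin{align*}
F(s)=1+\int_{-\infty}^s\phi(t)\,dt,\qquad \phi\in C^{n-1}_c((-1,1)),\qquad\int_{-1}^1\phi=-1.
\end{align*}
Thus $F\in C^n$, $F=1$ for $s\le-1$ and $F=0$ for $s\geq1$. No sign is imposed on $\phi$. The setting of \cite{CCG} is $n=4$. We write
\begin{align*}
\T=\RR/2\pi\mathbb{Z},\qquad\Omega=\T\times(-1,1),\qquad b=a^2,\qquad \la_m=\frac{m-1}{2m},\qquad\kappa=\frac12-\la .
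\end{align*}

\subsection{The rescaled equation for the level sets}

Let $0<b\le\frac12$ and $\|\rti\|_{C^1(\overline\Omega)}\leq\frac12$. For $|s|\le1$, the curves
\begin{align}\label{curves}
\al\mapsto x(\al,s)=r(\al,s)e^{i\al},\qquad r=1+b\,(s+\rti(\al,s)),
\end{align}
bound an increasing family of domains $D_s$. The vorticity
\begin{align}\label{omega}
\omega_0=-\int_{-1}^1\phi(s)\,\mathbf 1_{D_s}\,ds
\end{align}
equals $F(s)$ on $\pa D_s$, $1$ in $D_{-1}$ and $0$ outside $D_1$. A prime on a function will mean evaluation at $(\al',s')$, and $\theta=\al-\al'$. The functional studied in \cite{CCG} is
\begin{align}\label{G}
\G[\rti,a,\la]=\frac{\la rr_\al}{b}+\frac1{2\pi b}\int_\Omega\phi(s')\log|x-x'|
\Big[(rr'_\al-r_\al r')\cos\theta+(rr'+r_\al r'_\al)\sin\theta\Big]d\al'ds'.
\end{align}
The bracket equals $x_\al\cdot(x'_\al)^\perp$, and the divergence theorem on each $D_{s'}$ gives
$\nabla\psi_0(x)=-\frac1{2\pi}\int_\Omega\phi(s')\log|x-x'|\,(x'_\al)^\perp d\al'ds'$. Therefore
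\begin{align}\label{meaning}
\G[\rti,a,\la]=-\frac1b\,\pa_\al\big[\Psi(x(\al,s))\big],
\end{align}
and $\G=0$ says that $\Psi$ is constant on each curve. At $a=0$ the functional is defined, as in \cite{CCG}, by its limit. By Lemma \ref{limit} this is
\begin{align}\label{G0}
\G[\rti,0,\la]=(T-\kappa)\rti_\al,\qquad
Tw=\frac1{2\pi}\int_\Omega\phi(s')\log|1-e^{i\theta}|\,w(\al',s')\,d\al'ds'.
\end{align}
Finally, $H^{4,3}(\Omega)$ is the space of those $\rti$ for which $\rti$, $\pa_s^3\rti$ and $\pa_\al^{4-j}\pa_s^j\rti$, $0\le j\le3$, are in $L^2(\Omega)$. We have continuous inclusions $C^4(\overline\Omega)\subset H^{4,3}(\Omega)\subset H^3(\Omega)\subset C^1(\overline\Omega)$.

Our main result is the following.

\begin{theorem}\label{main}
There are $\ep>0$ and a continuous map
\[
(-\ep,\ep)^2\ni(a,\xi)\longmapsto(\rti_{a,\xi},\la_{a,\xi})\in C^n(\overline\Omega)\times\RR
\]
with these properties:
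\begin{enumerate}
\item $\G[\rti_{a,\xi},a,\la_{a,\xi}]=0$. The function $\rti_{a,\xi}$ is even and $\frac{2\pi}m$-periodic in $\al$, and $\|\rti_{a,\xi}\|_{C^1}\le\frac12$.
\item $\rti_{a,0}=0$. If $\xi\neq0$ then $\pa_\al\rti_{a,\xi}\not\equiv0$, and if also $a\ne0$ then the vorticity \eqref{omega} is not radial.
\item $\rti_{0,\xi}=\xi\cos(m\al)$ and $\la_{0,\xi}=\la_m$.
\end{enumerate}
If $\phi\in C^\infty$, the same $\ep$ and the same map serve for all $n$.

In particular, if $\phi\in C^3_c((-1,1))$ the whole family is continuous in $H^{4,3}(\Omega)$. Moreover, for any law $\la(a)=\la_m+\la_1a$, the curve $\xi\mapsto(\rti_{0,\xi},0)$ is a branch of nontrivial smooth $m$-fold solutions of $\G[\rti,a,\la(a)]=0$ in $H^{4,3}(\Omega)$ which bifurcates from $(\rti,a)=(0,0)$.
\end{theorem}

The last sentence, with $\la_1\neq0$, gives \cite[Theorem 2.1]{CCG}. The solutions with $a\neq0$ give \cite[Corollary 2.2]{CCG}, where the regularity stated is $C^2$:

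\begin{corollary}\label{cor}
For every $m\geq2$, equation \eqref{euler} has nonradial, $m$-fold symmetric, uniformly rotating solutions with vorticity in $C^n_c(\RR^2)$. If $\phi$ is smooth they are in $C_c^\infty(\RR^2)$.
\end{corollary}

\begin{proof}
Take $a\ne0$ and $\xi\neq0$ in Theorem \ref{main}. The map \eqref{curves} is a $C^n$ diffeomorphism onto a layer and $F$ is constant near $\pm1$, so $\omega_0\in C^n_c$. In the layer, $\omega_0$ and $\Psi$ are constant along the same curves, by \eqref{meaning}. Outside it $\nabla\omega_0=0$. Hence \eqref{steady} holds.
\end{proof}

\begin{rem}
Any curve through the origin of the $(a,\xi)$-plane on which $\xi\neq0$ elsewhere, such as $\xi=a$, gives a branch bifurcating from $(\rti,a)=(0,0)$. One cannot ask for $a\neq0$ and for the affine law at once: if $\la_1\ne0$, every solution of $\G[\rti,a,\la_m+\la_1a]=0$ near $(0,0)$ in $H^{4,3}(\Omega)\times\RR$ with $\rti_\al\not\equiv0$ has $a=0$. See Proposition \ref{rigid}.
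\end{rem}

\section{Checking the hypotheses of the implicit function theorem and proof of Theorem \ref{main}}\label{checking}

\subsection{Step 1. Reduction to a convolution equation}

We perturb the radial vorticity $\bar\omega(x)=F\big(\frac{|x|-1}b\big)$, which corresponds to $\rti=0$. Its stream function has radial derivative $\rho^{-1}\int_0^\rho t\,\bar\omega(t)\,dt$ at $|x|=\rho$. So on the circle $|x|=1+bs$ its relative stream function is $\bar\Psi=\text{const}+bH(s)$, where $H(0)=0$ and
\begin{align*}
\frac{dH}{ds}=\frac1{1+bs}\left(\frac{(1-b)^2}2+b\int_{-1}^s(1+bt)F(t)\,dt\right)-\la(1+bs).
\end{align*}
Near the unit circle we use the coordinates
\begin{align*}
x=e^{by+i\al},\qquad z=(\al,y)\in Q=\T\times[-2,2].
\end{align*}
Then $|x|=1+b\sigma(y)$, with $\sigma(y)=\int_0^ye^{bt}dt$.

The formulas for $H$ and $\sigma$ make sense for $b$ in a full neighborhood of $0$, and they are $C^n$ jointly in the variable and in $(b,\la)$. At $b=0$ they reduce to $H(s)=\kappa s$ and $\sigma(y)=y$, and $\kappa=\frac1{2m}$ when $\la=\la_m$. Hence there is $\delta>0$ such that, for $|b|,|\la-\la_m|,|u|\le\delta$ and $|y|\le3$, the function $H$ has positive derivative on $[-4,4]$, the functions
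\begin{align*}
S(y,u)=H^{-1}\big(H(\sigma(y))+u\big),\qquad
N(y,u)=e^{2by}\big[F(S(y,u))-F(\sigma(y))\big]
\end{align*}
are well defined and $C^n$ in $(y,u,b,\la)$, and $|S(y,u)-y|\le\frac14$. Since $S(y,0)=\sigma(y)$, we have $N(y,0)=0$, and also $N=0$ for $|y|\geq\frac54$. We extend $N$ by zero to all $y\in\RR$. Note that
\begin{align}\label{atzero}
S=y+u/\kappa,\qquad N_u=\kappa^{-1}\phi(y+u/\kappa)\qquad\text{when }b=0.
\end{align}

The equation to be solved, for a function $u\in C(Q)$ with $\|u\|_\infty<\delta$, is
\begin{align}\label{conv}
u=k_b*N(y,u),\qquad k_b(\al,y)=\frac1{2\pi}\log|1-e^{by+i\al}|,
\end{align}
where $(k*f)(z)=\int_Qk(z-z')f(z')\,dz'$.

\begin{lemma}\label{reduction}
Let $b>0$, let $u$ solve \eqref{conv}, and put $\Sigma(z)=S(y,u(z))$. Let $\omega_0=F(\Sigma)$ in the annulus $|y|\le2$ and $\omega_0=\bar\omega$ elsewhere. Then $\Psi=\mathrm{const}+bH(\Sigma)$ in the annulus.
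\end{lemma}

\begin{proof}
We have $(\omega_0-\bar\omega)(x')\,dx'=bN(y',u(z'))\,dz'$ and
$\frac1{2\pi}\log|x-x'|=k_b(z-z')+\frac{by'}{2\pi}$. The last term does not depend on $x$, so
$\Psi-\bar\Psi=\text{const}+b\,k_b*N(y,u)=\text{const}+bu$. Thus $\Psi=\text{const}+b\,(H(\sigma)+u)=\text{const}+bH(\Sigma)$.
\end{proof}

\subsection{Step 2. The functional setting and hypothesis 1}

Let $X$ be the subspace of $C(Q)$ of functions that are even and $\frac{2\pi}m$-periodic in $\al$. Writing $\|k\|_1$ for the norm in $L^1(\T\times[-4,4])$, we have
\begin{align}\label{young}
\|k*f\|_{C(Q)}\le\|k\|_1\|f\|_{C(Q)}.
\end{align}

\begin{lemma}\label{kernel}
The operator $f\mapsto k_b*f$ is compact on $C(Q)$, preserves $X$, and depends continuously on $b$ in operator norm, also at $b=0$.
\end{lemma}

\begin{proof}
Since $|\sin\al|\le|1-e^{by+i\al}|\le1+e^{by}$, dominated convergence shows that $b\mapsto k_b$ is continuous for $\|\cdot\|_1$. Now use \eqref{young}. Smooth kernels are dense for $\|\cdot\|_1$, and they give compact operators by the Arzel\`a--Ascoli theorem, so $k_b$ does too. The space $X$ is preserved because $k_b$ is even in $\al$.
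\end{proof}

We set $u=\xi w$, divide \eqref{conv} by $\xi$, and normalize $w$. Namely, let
\begin{align*}
w_*=-\frac{\cos(m\al)}{2m},\qquad \ell(w)=\int_Q\phi(y)\,w(\al,y)\cos(m\al)\,dz,
\end{align*}
so that $\ell(w_*)=\frac\pi{2m}\neq0$. For $(w,\la)$ near $(w_*,\la_m)$ in $X\times\RR$ and $p=(a,\xi)$ near $0$, define
\begin{align*}
\Phi(w,\la;p)=\left(w-k_b*\Big[w\int_0^1N_u(y,t\xi w)\,dt\Big],\ \ell(w-w_*)\right)\in X\times\RR.
\end{align*}
Since $N(y,0)=0$, each zero of $\Phi$ gives a solution $u=\xi w$ of \eqref{conv}.

By Taylor's formula and uniform continuity, substitution into a $C^j$ function is a $C^j$ map on $C(Q)$, jointly with any finite-dimensional parameters. As $N_u\in C^1$, Lemma \ref{kernel} shows that $\Phi$ and its first derivative in $(w,\la)$ are continuous in $(w,\la,p)$. This is hypothesis 1 of Theorem \ref{ift} at order one, with $B=X\times\RR$ and no variable $h$.

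\subsection{Step 3. The linear part and hypothesis 2}

By \eqref{atzero},
\begin{align*}
\Phi(w,\la;0)=\big(w-\kappa^{-1}Tw,\ \ell(w-w_*)\big),
\end{align*}
where $Tw=k_0*(\phi w)$ is the operator in \eqref{G0}. The function $Tw$ depends only on $\al$. Lemma \ref{fourier} and $\int\phi=-1$ give
\begin{align}\label{T}
T1=0,\qquad T\cos(j\al)=\frac{\cos(j\al)}{2j}\quad(j\geq1),\qquad \ell(Tw)=\frac{\ell(w)}{2m}.
\end{align}
Hence $\Phi(w_*,\la_m;0)=0$, and the derivative of $\Phi$ in $(w,\la)$ at this point is
\begin{align*}
L(w,\mu)=\big(w-2m\,Tw-2m\mu\,w_*,\ \ell(w)\big).
\end{align*}

\begin{lemma}
$L$ is invertible on $X\times\RR$.
\end{lemma}

\begin{proof}
$L$ is a compact perturbation of the identity, so it is enough to show that it is injective. Let $L(w,\mu)=0$. Applying $\ell$ to the first component and using \eqref{T}, we get $\mu=0$. Then $w=2mTw$ depends only on $\al$, and by \eqref{T} it is a multiple of $\cos(m\al)$. Since $\ell(w)=0$, it vanishes.
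\end{proof}

Theorem \ref{ift} now gives zeros $(w_p,\la_p)$ of $\Phi(\cdot\,;p)$ which depend continuously on $p\in(-\ep,\ep)^2$. We put $u_p=\xi w_p$, and take $\ep<\frac12$ so small that $b$, $|\la_p-\la_m|$ and $\|u_p\|_\infty$ are less than $\delta$. Then $u_p$ solves \eqref{conv} with $\la=\la_p$, and
\begin{align}\label{amplitude}
\ell(u_p)=\frac{\pi\xi}{2m}.
\end{align}

For $a=0$ the solution is explicit. Indeed, $k_0$ does not depend on $y$, and $\int_{-2}^2\phi(y-c)\,dy=-1$ whenever $|c|\le1$. By \eqref{atzero}, $\Phi(w_*,\la_m;(0,\xi))$ is therefore independent of $\xi$, and so it is zero. By uniqueness,
\begin{align}\label{explicit}
u_{0,\xi}=\xi w_*,\qquad\la_{0,\xi}=\la_m.
\end{align}

\subsection{Step 4. The regularity of the solutions}

\begin{lemma}\label{regularity}
The map $p\mapsto u_p$ is continuous from $(-\ep,\ep)^2$ to $C^n(Q)$.
\end{lemma}

\begin{proof}
Write $N_p$ for $N$ with the parameters $(a^2,\la_p)$. The function $f_p=N_p(y,u_p)$ is supported in $|y|\le\frac54$. Extend it by zero to $\T\times\RR$, and extend $u_p$ as $k_b*f_p$. For small $h=(h_1,h_2)\in\RR^2$ the translate $f_p(\cdot+h)$ is still supported in $Q$, so
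\[
u_p(\cdot+h)=k_b*[f_p(\cdot+h)].
\]
In particular $u_p(\cdot+h)\in C(Q)$ is continuous in $(h,p)$.

Fix $p_0=(a_0,\xi_0)$, and choose $\chi\in C_c^\infty(\T\times\RR)$ with $\|k_{a_0^2}-\chi\|_1\sup|N_u|<1$. For $(h,p)$ near $(0,p_0)$, the function $U=u_p(\cdot+h)\in C(Q)$ solves
\begin{align}\label{translated}
U-(k_b-\chi)*N_p(y+h_2,U)-\chi(\cdot+h)*f_p=0.
\end{align}
Regard \eqref{translated} as an equation for $U\in C(Q)$, with $f_p$ given. Since $N\in C^n$ and $\chi$ is smooth, the left side is $C^n$ in $(U,h)$, with derivatives continuous in $(U,h,p)$. Its derivative in $U$ at $(u_{p_0},0,p_0)$ is invertible, because by \eqref{young} it differs from the identity by an operator of norm less than $1$.

Let $W(h,p)$ be the map given by Theorem \ref{ift}. By continuity and local uniqueness, $u_p(\cdot+h)=W(h,p)$ near $(0,p_0)$. Evaluating at the points of $Q$, we see that $u_p$ is $C^n$ and that $\pa^\gamma u_p=\pa_h^\gamma W(0,p)$ for $|\gamma|\le n$. The right side is continuous in $p$ with values in $C(Q)$.
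\end{proof}

\subsection{Step 5. Back to the level sets}

By Lemma \ref{regularity}, $\Sigma_p=S(y,u_p)$ is continuous in $p$ with values in $C^n(Q)$. It satisfies $|\Sigma_p-y|\le\frac14$, and $\Sigma_0=y$. After reducing $\ep$ we have $\pa_y\Sigma_p>0$. So we may define, for $|s|\le1$,
\begin{align*}
\rti_p(\al,s)=\sigma(Y_p(\al,s))-s,\qquad\text{where}\quad\Sigma_p(\al,Y_p(\al,s))=s.
\end{align*}
By the scalar case of Theorem \ref{ift} and the compactness of $\overline\Omega$, the functions $Y_p$ and $\rti_p$ are continuous in $p$ with values in $C^n(\overline\Omega)$. They inherit the symmetries of $u_p$. If $\xi=0$ then $\Sigma_p=\sigma$, and so $\rti_p=0$. Reducing $\ep$ once more, we get $\|\rti_p\|_{C^1}\le\frac12$. None of the restrictions on $\ep$ depends on $n$.

Let $a\neq0$. Then $1+b(s+\rti_p)=e^{bY_p}$, so the curves \eqref{curves} are the level sets $\{\Sigma_p=s\}$, and \eqref{omega} is the vorticity of Lemma \ref{reduction}. By that lemma $\Psi$ is constant on each curve. Hence $\G[\rti_p,a,\la_p]=0$ by \eqref{meaning}.

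Let $a=0$. By \eqref{atzero} and \eqref{explicit} we have $\la_p=\la_m$ and $\Sigma_p=y-\xi\cos(m\al)$, so $\rti_p=\xi\cos(m\al)$. This is a zero of \eqref{G0}, since $T\sin(m\al)=\frac1{2m}\sin(m\al)$ by Lemma \ref{fourier}.

Finally, let $\xi\neq0$. By \eqref{amplitude}, $u_p$ is not a function of $y$ alone. By \eqref{conv}, neither is $F(\Sigma_p)$. Hence $\pa_\al\rti_p\not\equiv0$, and for $a\ne0$ the vorticity is not radial. Theorem \ref{main} is proved. \qed

\appendix

\section{Two basic integrals}\label{integrals}

\begin{lemma}\label{fourier}
Let $t_0=0$ and $t_j=\frac1{2|j|}$ for $j\in\mathbb{Z}\setminus\{0\}$. Then
\[
T\big(g(s)e^{ij\al}\big)=-t_j\,e^{ij\al}\int_{-1}^1\phi g .
\]
In particular, $T$ acts on functions of $\al$ alone as the Fourier multiplier $t_j$.
\end{lemma}

\begin{proof}
Use the expansion $\log|1-e^{i\theta}|=-\sum_{j\geq1}\cos(j\theta)/j$ in $L^2(\T)$.
\end{proof}

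\begin{lemma}\label{limit}
As $a\to0$, the expression \eqref{G} converges pointwise to \eqref{G0}.
\end{lemma}

\begin{proof}
Put $\zeta=s+\rti$, $A_0=2-2\cos\theta$ and $A=|x-x'|^2=rr'A_0+b^2(\zeta-\zeta')^2$. For $0<|\theta|\le\pi$,
\begin{align}\label{logA}
0\le\log\frac A{A_0}-\log(rr')\le\log\Big(1+\frac{Cb^2}{\theta^2}\Big).
\end{align}
Since $\log(1+t^2)\le\min(|t|,t^2)$, the function $b^{-1}\log(A/A_0)\sin\theta$ is uniformly bounded and tends to $(\zeta+\zeta')\sin\theta$. Expand $rr'=1+b(\zeta+\zeta')+b^2\zeta\zeta'$ in \eqref{G}. In the term $b^{-1}\log A\,\sin\theta$ we may replace $A$ by $A/A_0$, because $\log A_0\,\sin\theta$ is odd. By dominated convergence, the limit of \eqref{G} is
\begin{align*}
\la\rti_\al+\frac1{4\pi}\int_\Omega\phi(s')\Big[(\rti'_\al-\rti_\al)\cos\theta\,\log A_0+(\zeta+\zeta')(1+\log A_0)\sin\theta\Big]d\al'ds'.
\end{align*}
Now $(1+\log A_0)\sin\theta=\pa_\theta[(1-\cos\theta)\log A_0]$. An integration by parts in $\al'$ thus replaces the second summand in the bracket by $\rti'_\al(1-\cos\theta)\log A_0$. Since $\int_\T\cos\theta\,\log A_0\,d\theta=-2\pi$ and $\int\phi=-1$, the result is $(\la-\frac12)\rti_\al+T\rti_\al$.
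\end{proof}

\section{An estimate on the angular velocity}\label{affine}

\begin{proposition}\label{rigid}
There are $\ep_1,C>0$, depending only on $m$ and $\phi$, with the following property. Suppose that $0<|a|<\ep_1$, $|\la-\la_m|<\ep_1$, $\|\rti\|_{C^1(\overline\Omega)}\le\frac12$, $\rti_\al\not\equiv0$ and $\G[\rti,a,\la]=0$. Then
\[
|\la-\la_m|\le Ca^2\log(1/|a|).
\]
In particular, for fixed $\la_1\neq0$ and small $a\neq0$, there is no such solution with $\la=\la_m+\la_1a$.
\end{proposition}

\begin{proof}
Let $q=\rti_\al$ and $\eta=b\log(1/b)$, and let $\pa_\rho$ be the radial derivative. The angular derivative $x^\perp\cdot\nabla$ commutes with the Newtonian potential. Differentiating $\omega_0(x(\al,s))=F(s)$ gives $(x^\perp\cdot\nabla\omega_0)\,dx=-b\,\phi(s)\,r\,q\,d\al\,ds$. So, by \eqref{meaning}, the equation $\G=0$ reads
\begin{align}\label{linear}
(\pa_\rho\Psi)(x(\al,s))\;q(\al,s)=\frac1{2\pi}\int_\Omega\phi(s')\,r'\log|x-x'|\;q'\,d\al'ds'.
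\end{align}

The vorticity $\omega_0$ differs from the indicator function of the unit disk by a bounded function supported in the annulus $||x|-1|\le2b$. This annulus meets any disk of radius $t$ in a set of area at most $C\min(t^2,bt)$, so the integral of $|x-x'|^{-1}$ over it is at most $C\eta$. The stream function of the unit disk has radial derivative $\frac12\min(\rho,\rho^{-1})$. Therefore $\pa_\rho\Psi=\kappa+O(\eta)$ in the annulus.

By \eqref{logA}, the difference between $r'\log|x-x'|$ and $\log|1-e^{i\theta}|$ is bounded by a function of $\theta$ whose norm in $L^1(\T)$ is $O(b)$. Thus \eqref{linear} and Young's inequality give, with norms in $L^2(\Omega)$,
\[
\|(\kappa-T)q\|\le C\eta\|q\|.
\]
If $\ep_1$ is small this implies $\|q\|\le C\|Tq\|$, and moreover $t_m=\frac1{2m}$ is the closest to $\kappa$ among the numbers $t_j$. Since $Tq$ depends only on $\al$, Lemma \ref{fourier} and Parseval's identity yield
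\[
|\la-\la_m|\,\|Tq\|\le\|(\kappa-T)Tq\|=\|T(\kappa-T)q\|\le C\eta\|q\|\le C\eta\|Tq\|.
\]
As $q\not\equiv0$, we have $Tq\not\equiv0$, and the estimate follows.
\end{proof}

\end{document}
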